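\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ann}{\mathbb{A}}

\title{The signed multiplicity formula for all\\ almost normal Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
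Let $T_\phi$ be a Toeplitz operator on the Hardy space with trace-class self-commutator, and let $\Phi$ be the harmonic extension of its symbol. We prove that almost every point of the plane has finitely many preimages under $\Phi$, and that the Helton--Howe measure of $T_\phi$ is obtained by counting them with signs. In particular, the principal function of $T_\phi$ is integer-valued. Sugahara proved this formula when the Jacobian of $\Phi$ is integrable, and described the measure in general as a weak-$*$ limit. We remove the integrability hypothesis and show that the limit exists in total variation. The main tool is an estimate of the area of the range of $\Phi$ by the trace norm of the self-commutator.
\end{abstract}

\section{Introduction}

A bounded operator $T=X+iY$ is called almost normal when $[T^*,T]$ belongs to the trace class. Helton and Howe \cite{HH} attached to it a measure $P_T$ on the plane which satisfies
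$$\tr([p(X,Y),q(X,Y)])=\int J(p,q)\,dP_T$$
for all polynomials $p,q$, with $J(p,q)$ their Jacobian. By the work of Carey and Pincus \cite{CP74}, $dP_T=\frac1{2\pi i}g_T\,dxdy$, where $g_T$ is the principal function introduced in \cite{Pincus}. Off the essential spectrum, $g_T(w)=-\ind(T-w)$. On the essential spectrum, $g_T$ need not be an integer: every compactly supported measurable function with values in $[0,1]$ is a principal function (see \cite{MP}). For subnormal operators, however, Carey and Pincus \cite{CP81} proved that $g_T$ is integer-valued.

For a Toeplitz operator $T_\phi$ with a smooth symbol, the principal function is the winding number of $\phi$. In terms of the harmonic extension $\Phi$ of $\phi$ to the unit disc $\DD$, this is the signed multiplicity function
$$m_\Phi(w)=\sum_{z\in\DD,\ \Phi(z)=w}\sgn J(\Phi)(z).$$
Izumi \cite{Izumi} used harmonic extensions to obtain trace formulae for bounded symbols in the Sobolev space $W^{1/2}_2(\TT)$. The closest work to ours is that of Sugahara \cite{Sugahara}. Theorem 4.2 of that paper states that, for almost normal $T_\phi$, the measure $P_{T_\phi}$ is the weak-$*$ limit of $P_{T_{\phi_r}}$, where $\phi_r$ are the Poisson means of $\phi$. It also states that
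\begin{equation}\label{eq:intro}
dP_{T_\phi}=\frac1{2\pi i}\,m_\Phi(x+iy)\,dxdy
\end{equation}
under the additional hypothesis $\int_\DD|J(\Phi)|\,dxdy<\infty$. This hypothesis says that the number $N_\Phi(w)$ of preimages of $w$ is an integrable function. It is used there both to define $m_\Phi$ and to pass to the limit.

The purpose of this paper is to prove \eqref{eq:intro} for every almost normal Toeplitz operator. Theorem \ref{main} shows that almost normality alone implies
$$\Area(\Phi(\DD))\le c\,\|[T_\phi^*,T_\phi]\|_1,\qquad
\lim_{r\nearrow1}\Area\big(\Phi(\{r\le|z|<1\})\big)=0,$$
with an absolute constant $c$. Thus the sum defining $m_\Phi(w)$ is finite for almost every $w$. The theorem goes on to show that $m_\Phi$ is integrable, that \eqref{eq:intro} holds, and that $P_{T_{\phi_r}}\to P_{T_\phi}$ in total variation. Hence the integrality theorem of Carey and Pincus has a counterpart for Toeplitz operators.

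This does not reduce to the integrable case. Proposition \ref{sharp} shows that, however slowly a function $\omega$ increases to infinity, $\omega(N_\Phi)$ can fail to be integrable, even when the self-commutator has rank at most two.

The proof has two parts. First, a $2\times2$ determinant identity bounds the area of any triangle with vertices in $\Phi(\DD)$ by the values of the self-commutator on reproducing kernels. A stopping time argument then covers the image of a thin annulus by parallelograms of small total area. Second, an estimate for the large values of the Fredholm index shows that no mass of $m_{\Phi_r}$ concentrates on these small sets.

\section{Notation and Preliminaries}

We mostly keep the notation of \cite{Sugahara}. Hilbert spaces are separable, and inner products are linear in the first variable. We write $\mathcal J_1$ for the trace class, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\sigma_e$ for the essential spectrum. The positive and negative parts of a real number, a real function or a self-adjoint operator $a$ are $a_\pm\ge0$.

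\begin{definition}
For $C\in\mathcal J_1$ with singular values $s_1(C)\ge s_2(C)\ge\cdots$ and for $n\ge0$, put
$$\varepsilon_n(C)=\sum_{j>n}s_j(C).$$
\end{definition}

This is the trace norm distance from $C$ to the operators of rank at most $n$. Hence $|\varepsilon_n(C)-\varepsilon_n(C')|\le\|C-C'\|_1$. We also use the following standard fact, which is clear for finite rank $C$ and follows in general by density.

\begin{lemma}\label{sot}
If a bounded net $A_\alpha$ tends to $A$ strongly and $C\in\mathcal J_1$, then $A_\alpha C\to AC$ and $CA_\alpha^*\to CA^*$ in $\mathcal J_1$.
\end{lemma}

The circle $\TT$ carries normalized Lebesgue measure, and $|I|$ is the measure of $I\subset\TT$. Planar Lebesgue measure is $\Area$, and we write $w=x+iy$ in planar integrals. Let $e_n(\zeta)=\zeta^n$, let $H^2$ be the closed span of $\{e_n\}_{n\ge0}$ in $L^2(\TT)$, and let $P_+$ be the projection onto $H^2$. For $\phi\in L^\infty(\TT)$ and $h\in H^2$, set $T_\phi h=P_+(\phi h)$ and $H_\phi h=(1-P_+)(\phi h)$. The shift is $S=T_{e_1}$, and we abbreviate
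$$C_\phi=[T_\phi^*,T_\phi]=H_{\bar\phi}^*H_{\bar\phi}-H_\phi^*H_\phi .$$
The reproducing kernel of $H^2$ at $z\in\DD$ is $k_z(\zeta)=(1-\bar z\zeta)^{-1}$.

\begin{theorem}[Hardy--Littlewood; see Chapters I and II of \cite{Garnett}]\label{HL}
Let $\Gamma(\zeta)=\{z\in\DD:|z-\zeta|<18(1-|z|)\}$. There is an absolute constant $c_0$ such that
$$\int_\TT\ \sup_{z\in\Gamma(\zeta)}|\langle h,k_z\rangle|^2\ \frac{|d\zeta|}{2\pi}\le c_0\|h\|^2\qquad(h\in H^2).$$
\end{theorem}

The harmonic extensions of $\phi,f,g,v$ are denoted by $\Phi,F,G,V$. We put $\phi_r(\zeta)=\Phi(r\zeta)$, so that $\Phi_r(z)=\Phi(rz)$, and
$$\Ann_r=\{z:r\le|z|<1\}\qquad(0\le r<1).$$

\begin{definition}
Let $J(\Phi)=|\partial_z\Phi|^2-|\partial_{\bar z}\Phi|^2$ and $N_\Phi(w)=\#\{z\in\DD:\Phi(z)=w\}$. Whenever $N_\Phi(w)<\infty$, the signed multiplicity of $w$ is
$$m_\Phi(w)=\sum_{z\in\DD,\ \Phi(z)=w}\sgn J(\Phi)(z).$$
\end{definition}

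The area formula gives $\int_\CC N_\Phi\,dxdy=\int_\DD|J(\Phi)|\,dxdy$, where both sides may be infinite.

\section{The Helton--Howe Theory}

\subsection{The Trace Formula}

We collect the results on general almost normal operators that we need. They are also reviewed in Section 3 of \cite{Sugahara}.

\begin{theorem}[Helton--Howe \cite{HH}, Carey--Pincus \cite{CP74}]\label{HHthm}
Let $T=X+iY$ be almost normal, with $X,Y$ self-adjoint. There is a unique compactly supported complex measure $P_T$ such that
$$\tr([p(X,Y),q(X,Y)])=\int(\partial_xp\,\partial_yq-\partial_xq\,\partial_yp)\,dP_T$$
for all polynomials $p,q$, whatever the order of the factors in $p(X,Y)$ and $q(X,Y)$. It has the form $dP_T=\frac1{2\pi i}g_T\,dxdy$ with $g_T$ real and integrable, and $g_T(w)=-\ind(T-w)$ for almost every $w\notin\sigma_e(T)$.
\end{theorem}

\begin{proposition}[L. G. Brown; see \cite{HH} and Proposition 3.8 of \cite{Sugahara}]\label{brown}
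The total variation of $P_T$ satisfies $\|P_T\|\le\frac12\|[T^*,T]\|_1$.
\end{proposition}

Thus $\int|g_T|\,dxdy\le\pi\|[T^*,T]\|_1$. The trace formula with $p=x$ and $q=y$ gives $\int g_T\,dxdy=\pi\tr([T^*,T])$. Subtracting, we obtain
\begin{equation}\label{eq:onesided}
\int(g_T)_-\,dxdy\le\pi\tr([T^*,T]_-).
\end{equation}

\subsection{An Estimate of Large Indices}

The next proposition replaces the dominated convergence argument of \cite{Sugahara}. It is close to the known bound for the principal function by the rank of the self-commutator (see \cite{CP77,MP}), and we claim no novelty for it. The use of finite dimensional invariant subspaces in the proof goes back to Berger and Shaw \cite{BS} and Voiculescu \cite{Voi}.

\begin{proposition}\label{tail}
If $T$ is almost normal and $n\ge0$ is an integer, then
$$\int_{\CC\setminus\sigma_e(T)}\big(|\ind(T-w)|-n\big)_+\,dxdy\le\pi\,\varepsilon_n([T^*,T]).$$
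\end{proposition}

\begin{proof}
Put $C=[T^*,T]$. Let $\mathcal E$ be spanned by $n$ orthonormal eigenvectors of $C$ whose eigenvalues have the largest moduli. Let $B$ be equal to $0$ on $\mathcal E$ and to $C$ on $\mathcal E^\perp$, so that $\tr B_++\tr B_-=\varepsilon_n(C)$. It suffices to prove
\begin{equation}\label{eq:half}
\int_{\CC\setminus\sigma_e(T)}\big(\ind(T-w)-n\big)_+\,dxdy\le\pi\tr B_-,
\end{equation}
since the same inequality for $T^*$ bounds the contribution of the negative indices by $\pi\tr B_+$.

Let $\mathcal M$ be the closed span of those eigenvectors of $T$ which lie in $\mathcal E^\perp$, and let $A=T|_{\mathcal M}$. Then $\ker(A-w)=\ker(T-w)\cap\mathcal E^\perp$, so
\begin{equation}\label{eq:ker}
\dim\ker(A-w)\ge\big(\ind(T-w)-n\big)_+\qquad(w\notin\sigma_e(T)).
\end{equation}
If $\dim\mathcal M<\infty$, the left side vanishes for all but finitely many $w$, and \eqref{eq:half} follows. Otherwise choose eigenvectors $u_1,u_2,\dots$, with eigenvalues $w_1,w_2,\dots$, whose span is dense in $\mathcal M$. Let $Q_k$ be the projection onto the span of $u_1,\dots,u_k$, and $Q_\infty$ the projection onto $\mathcal M$. Since $TQ_k=Q_kTQ_k$, we have, for $k\le\infty$,
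\begin{equation}\label{eq:restr}
[(TQ_k)^*,TQ_k]=Q_kBQ_k+Z_k^*Z_k,\qquad Z_k=(1-Q_k)T^*Q_k .
\end{equation}
For finite $k$ the left side has trace zero, so $\|Z_k\|_2^2\le\|B\|_1$. As $Z_k\to Z_\infty$ strongly, $Z_\infty$ is Hilbert--Schmidt. Now \eqref{eq:restr} with $k=\infty$ shows that $A$ is almost normal and that $[A^*,A]\ge-Q_\infty B_-|_{\mathcal M}$. Taking the trace over the negative spectral subspace of $[A^*,A]$ gives $\tr([A^*,A]_-)\le\tr B_-$.

Let $w\notin\sigma_e(T)\cup\{w_1,w_2,\dots\}$. The operator $T-w$ is bounded below on a closed subspace of finite codimension, hence so is $A-w$. Thus $A-w$ has finite dimensional kernel and closed range. The range contains every $u_j$, so $A-w$ is onto, and it is Fredholm with index $\dim\ker(A-w)$. By \eqref{eq:ker} and Theorem \ref{HHthm}, the integrand in \eqref{eq:half} is at most $(g_A)_-$ almost everywhere. Applying \eqref{eq:onesided} to $A$ finishes the proof.
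\end{proof}

\section{The Helton--Howe Measure of Toeplitz Operators}

\subsection{Smooth Symbols and Poisson Means}

Let $\phi\in L^\infty(\TT)$ and $0<r<1$. The symbol $\phi_r$ is smooth, so $T_{\phi_r}$ is almost normal and $\sigma_e(T_{\phi_r})=\phi_r(\TT)$ has area zero. If $w\notin\phi_r(\TT)$ is a regular value of $\Phi$, the Toeplitz index theorem (Theorem 4.4.3 of \cite{Arveson}) and degree theory (Chapter 1 of \cite{Deimling}) give
\begin{equation}\label{eq:smooth}
-\ind(T_{\phi_r}-w)=\wind(\phi_r,w)=\sum_{|z|<r,\ \Phi(z)=w}\sgn J(\Phi)(z)=m_{\Phi_r}(w).
\end{equation}
By Sard's theorem, $g_{T_{\phi_r}}=m_{\Phi_r}$ almost everywhere. This is Theorem 4.1 of \cite{Sugahara} for the symbol $\phi_r$.

Corollary 4.12 of \cite{Sugahara} states that $C_{\phi_r}\to C_\phi$ weakly in $\mathcal J_1$. The summation by parts used there (Lemma 4.8 of \cite{Sugahara}) in fact gives norm convergence.

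\begin{lemma}\label{poisson}
If $T_\phi$ is almost normal, then $\|C_{\phi_r}-C_\phi\|_1\to0$ as $r\nearrow1$.
\end{lemma}

\begin{proof}
Write $\phi=f+\bar g$ with $f,g\in H^2$. Expanding $H_{\bar\phi}e_n$ and $H_\phi e_n$ in the basis $\{e_{-\ell}\}_{\ell\ge1}$, we find
$$c_{m,n}:=\langle C_\phi e_n,e_m\rangle=\sum_{\ell\ge1}\Big(\hat f(m+\ell)\overline{\hat f(n+\ell)}-\hat g(m+\ell)\overline{\hat g(n+\ell)}\Big).$$
The $\ell$-th term equals $c_{m+\ell-1,n+\ell-1}-c_{m+\ell,n+\ell}$, and replacing $\phi$ by $\phi_r$ multiplies it by $r^{m+n+2\ell}$. Define $R$ by $Re_n=r^ne_n$. Summing by parts, we get
$$C_{\phi_r}=r^2RC_\phi R-(1-r^2)\sum_{\ell\ge1}r^{2\ell}\,R(S^*)^\ell C_\phi S^\ell R .$$
By Lemma \ref{sot}, the first term tends to $C_\phi$ in $\mathcal J_1$, and $\|(S^*)^\ell C_\phi\|_1\to0$ as $\ell\to\infty$. The trace norm of the second term is at most $(1-r^2)\sum_{\ell\ge1}r^{2\ell}\|(S^*)^\ell C_\phi\|_1$. This is an Abel mean of a null sequence, so it tends to $0$.
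\end{proof}

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{main}
Let $\phi\in L^\infty(\TT)$, and suppose that $T_\phi$ is almost normal.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item With an absolute constant $c$,
$$\Area(\Phi(\DD))\le c\,\|[T_\phi^*,T_\phi]\|_1\qquad\text{and}\qquad\lim_{r\nearrow1}\Area(\Phi(\Ann_r))=0 .$$
\item For almost every $w\in\CC$, the set $\Phi^{-1}(\{w\})$ is finite, and $\wind(\phi_r,w)=m_\Phi(w)$ for all $r$ sufficiently close to $1$.
\item The function $m_\Phi$ is integrable, and
$$dP_{T_\phi}=\frac1{2\pi i}\,m_\Phi(x+iy)\,dxdy .$$
\item $\displaystyle\lim_{r\nearrow1}\|P_{T_{\phi_r}}-P_{T_\phi}\|=0$.
\end{enumerate}
\end{theorem}

Most of the work lies in (1). We begin by reading the increments of $\Phi$ from the self-commutator.

\begin{definition}
For a bounded operator $B$ on $H^2$ and points of $\DD$, put
\begin{align*}
K_B(z,z')&=(1-z\overline{z'})\,\langle Bk_{z'},k_z\rangle,\\
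D_B(z_0;z_1,z_2)&=K_B(z_1,z_2)-K_B(z_1,z_0)-K_B(z_0,z_2)+K_B(z_0,z_0).
\end{align*}
\end{definition}

Testing Hankel operators on reproducing kernels is a standard method; see \cite{GZ} for its use with compact commutators of Toeplitz operators. The next lemma comes from polarizing the usual formula for $\|H_{\bar f}k_z\|^2$.

\begin{lemma}\label{kernel}
Let $\phi=f+\bar g\in L^\infty(\TT)$ with $f,g\in H^2$. For $z_0,z_1,z_2\in\DD$, put $a_j=F(z_j)-F(z_0)$ and $b_j=G(z_j)-G(z_0)$. Then
$$a_1\overline{a_2}-b_1\overline{b_2}=-D_{C_\phi}(z_0;z_1,z_2).$$
\end{lemma}

\begin{proof}
We have $H_{\bar\phi}k_z=(1-P_+)(\bar fk_z)$ and $P_+(\bar fk_z)=\overline{F(z)}k_z$. Therefore
$$\langle H_{\bar\phi}k_{z'},H_{\bar\phi}k_z\rangle=\int_\TT|f|^2k_{z'}\overline{k_z}-\frac{F(z)\overline{F(z')}}{1-z\overline{z'}},$$
and the same holds for $H_\phi$ with $g$ in place of $f$. On $\TT$ we have $(1-z\overline{z'})k_{z'}\overline{k_z}=k_{z'}+\overline{k_z}-1$. Hence
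$$K_{C_\phi}(z,z')=\int_\TT(|f|^2-|g|^2)(k_{z'}+\overline{k_z}-1)-F(z)\overline{F(z')}+G(z)\overline{G(z')}.$$
The integral is the sum of a function of $z$ and a function of $z'$, so it cancels in $D_{C_\phi}$. The other two terms give the stated formula.
\end{proof}

The following lemma is the key step. The self-commutator does not control the diameter of $\Phi(E)$, as real symbols show, but it does control the area of its convex hull. We allow parallelograms to degenerate to segments.

\begin{lemma}\label{parallelogram}
Let $\phi\in L^\infty(\TT)$ and $z_0\in E\subset\DD$. Suppose that $|D_{C_\phi}(z_0;z_1,z_2)|\le\gamma$ for all $z_1,z_2\in E$. Then $\Phi(E)$ lies in a closed parallelogram of area at most $10\gamma$.
\end{lemma}

\begin{proof}
Take $z_1,z_2\in E$, define $a_j,b_j$ as in Lemma \ref{kernel}, and put $d_{jk}=a_j\overline{a_k}-b_j\overline{b_k}$. By that lemma, $|d_{jk}|\le\gamma$ for $j,k\in\{1,2\}$. Let $p_j=\Phi(z_j)-\Phi(z_0)=a_j+\overline{b_j}$. Expanding both sides, one checks that
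\begin{align*}
\Im(p_1\overline{p_2})&=\Im d_{12}+\Im(a_1b_2-a_2b_1),\\
|a_1b_2-a_2b_1|^2&=|d_{12}|^2-d_{11}d_{22}.
\end{align*}
It follows that $|\Im(p_1\overline{p_2})|\le(1+\sqrt2)\gamma$.

Let $\Sigma$ be the closure of the bounded set $\Phi(E)-\Phi(z_0)$. Choose $p,q\in\Sigma$ which maximize $\beta=|\Im(p\bar q)|$. Then $\beta\le(1+\sqrt2)\gamma$. If $\beta=0$, then $\Sigma$ lies in a segment. Otherwise Cramer's rule and maximality show that every point of $\Sigma$ is $sp+tq$ with $s,t\in[-1,1]$. These points form a parallelogram of area $4\beta\le10\gamma$.
\end{proof}

When $C_\phi=0$, the lemma recovers the theorem of Brown and Halmos \cite{BH} that the symbol of a normal Toeplitz operator takes its values in a line.

Call an operator $C_0$ a finite matrix if only finitely many of the numbers $\langle C_0e_n,e_m\rangle$ are nonzero. In that case $K_{C_0}(z,z')$ is a polynomial $\sum q_{mn}z^m\overline{z'}^{\,n}$, and $D_{C_0}(z_0;z_1,z_2)=\sum q_{mn}(z_1^m-z_0^m)\overline{(z_2^n-z_0^n)}$. So there is $L>0$ with
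\begin{equation}\label{eq:lip}
|D_{C_0}(z_0;z_1,z_2)|\le L\,|z_1-z_0|\,|z_2-z_0|\qquad(z_0,z_1,z_2\in\DD).
\end{equation}

We now apply Lemma \ref{parallelogram} to the pieces of a standard dyadic stopping time decomposition of the disc.

\begin{proposition}\label{cover}
Let $T_\phi$ be almost normal, let $C_0$ be a self-adjoint finite matrix, and let $L>0$ satisfy \eqref{eq:lip}. For every integer $n\ge0$ there is a Borel set $\Omega\subset\CC$ which contains $\Phi(\Ann_{1-2^{-n}})$, contains $\phi(\zeta)$ for almost every $\zeta\in\TT$, and satisfies
$$\Area(\Omega)\le c\,\big(\|C_\phi-C_0\|_1+2^{-n}L\big).$$
Here $c$ is an absolute constant.
\end{proposition}

\begin{proof}
Put $B=C_\phi-C_0$ and $\tau=2^{-n}L$. Write $B=\sum_j\lambda_j\langle\,\cdot\,,h_j\rangle h_j$ with $\{h_j\}$ orthonormal, and define
$$\rho(z)=\sum_j|\lambda_j|\,|\langle h_j,k_z\rangle|^2,\qquad\rho^*(\zeta)=\sup_{z\in\Gamma(\zeta)}\rho(z).$$
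The Cauchy--Schwarz inequality and Theorem \ref{HL} give
\begin{equation}\label{eq:rho}
|\langle Bk_{z'},k_z\rangle|\le\sqrt{\rho(z)\rho(z')},\qquad\int_\TT\rho^*\le c_0\|B\|_1 .
\end{equation}

For a half-open dyadic arc $I\subset\TT$, including $I=\TT$, consider the box over $I$ and its inner half,
\begin{align*}
\Delta(I)&=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\\
W(I)&=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1-|I|/2\}.
\end{align*}
For $z,z'$ in the closure of $\Delta(I)$ we have
\begin{equation}\label{eq:box}
|z-z'|\le|1-z\overline{z'}|\le(2+2\pi)|I|\le9|I| .
\end{equation}
In particular, $W(I)\subset\Gamma(\zeta)$ for every $\zeta\in I$.

Let $\mathcal F_0$ consist of the dyadic arcs with $|I|=2^{-n}$. For $k\ge1$, let $\mathcal F_k$ consist of the maximal arcs among the dyadic arcs $I$ with $|I|\le2^{-n}$ and $\sup_{W(I)}\rho>2^{k-1}\tau$. The arcs of each family are disjoint. For $k\ge1$ they lie in $\{\rho^*>2^{k-1}\tau\}$. For any $s\ge0$, the sum of $2^k\tau$ over those $k\ge1$ with $2^{k-1}\tau<s$ is at most $4s$. Hence
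\begin{equation}\label{eq:packing}
\sum_{k\ge0}\sum_{I\in\mathcal F_k}2^k\tau|I|\le\tau+4\int_\TT\rho^*\le\tau+4c_0\|B\|_1 .
\end{equation}

For $I\in\mathcal F_k$, put
$$E_{k,I}=\{z\in\Delta(I):\rho(z)\le2^k\tau\}.$$
These sets cover $\Ann_{1-2^{-n}}$. Indeed, a point $z$ of this annulus lies in $W(I')$ for some dyadic arc with $|I'|\le2^{-n}$. Let $k\ge0$ be the least integer with $\rho(z)\le2^k\tau$. Then $I'$ is contained in some $I\in\mathcal F_k$, and $z\in E_{k,I}$.

Let $z_0,z_1,z_2\in E_{k,I}$. By \eqref{eq:rho} and \eqref{eq:box}, $|D_B(z_0;z_1,z_2)|\le36\cdot2^k\tau|I|$. By \eqref{eq:lip} and \eqref{eq:box}, $|D_{C_0}(z_0;z_1,z_2)|\le81L|I|^2\le81\tau|I|$. Since $D_{C_\phi}=D_B+D_{C_0}$, Lemma \ref{parallelogram} places the image of each nonempty $E_{k,I}$ in a closed parallelogram $\Pi_{k,I}$ with
$$\Area(\Pi_{k,I})\le1170\cdot2^k\tau|I| .$$
Let $\Omega$ be the union of these parallelograms. It contains $\Phi(\Ann_{1-2^{-n}})$, and \eqref{eq:packing} gives the bound on its area.

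Finally, almost every $\zeta\in\TT$ satisfies $\Phi(r\zeta)\to\phi(\zeta)$ and $\rho^*(\zeta)\le2^{k_0}\tau$ for some $k_0\ge0$. For such $\zeta$ and $r>1-2^{-n}$, the point $r\zeta$ lies in some $E_{k,I}$ with $k\le k_0$ and $\zeta\in I$. There are at most $k_0+1$ such pairs $(k,I)$. The union of the corresponding parallelograms is closed, so it contains $\phi(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) For the inequality, apply Proposition \ref{cover} with $C_0=0$ and $n=0$, and let $L\to0$. For the limit, note that the sets $\Phi(\Ann_r)$ are $\sigma$-compact and decrease with $r$. Fixing $C_0$ and letting $n\to\infty$, we get
$$\lim_{r\nearrow1}\Area(\Phi(\Ann_r))\le c\,\|C_\phi-C_0\|_1 .$$
By Lemma \ref{sot}, the right side is arbitrarily small when $C_0$ is a large finite section of $C_\phi$.

(2) By (1) and Sard's theorem, almost every $w$ is a regular value of $\Phi$ and lies outside $\Phi(\Ann_r)$ for all $r$ close to $1$. Then $\Phi^{-1}(\{w\})$ is compact and discrete, hence finite. Moreover, by \eqref{eq:smooth},
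\begin{equation}\label{eq:agree}
m_\Phi(w)=m_{\Phi_r}(w)=\wind(\phi_r,w)\quad\text{for every regular value }w\notin\Phi(\Ann_r).
\end{equation}

(3) and (4). Proposition \ref{tail} and \eqref{eq:smooth} give, for every $n\ge0$,
\begin{equation}\label{eq:tailr}
\int(|m_{\Phi_r}|-n)_+\,dxdy\le\pi\varepsilon_n(C_\phi)+\pi\|C_{\phi_r}-C_\phi\|_1 .
\end{equation}
By (2), Lemma \ref{poisson} and Fatou's lemma, $m_\Phi$ is measurable and
\begin{equation}\label{eq:tailm}
\int(|m_\Phi|-n)_+\,dxdy\le\pi\varepsilon_n(C_\phi).
\end{equation}
The case $n=0$ shows that $m_\Phi$ is integrable. Any two real functions $m,m'$ satisfy
\begin{equation}\label{eq:split}
|m-m'|\le2n\,\mathbf 1_{\{m\ne m'\}}+(|m|-n)_++(|m'|-n)_+ .
\end{equation}
Combining \eqref{eq:agree}--\eqref{eq:split}, we obtain
$$\|m_{\Phi_r}-m_\Phi\|_{L^1}\le2n\Area(\Phi(\Ann_r))+2\pi\varepsilon_n(C_\phi)+\pi\|C_{\phi_r}-C_\phi\|_1 .$$
Let $r\nearrow1$ and then $n\to\infty$. This shows that $m_{\Phi_r}\to m_\Phi$ in $L^1(\CC)$. In other words, $P_{T_{\phi_r}}$ tends to $\frac1{2\pi i}m_\Phi\,dxdy$ in total variation.

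It remains to identify the limit, which we do by moments as in \cite{Sugahara}. Write $T_\phi=X+iY$ and $T_{\phi_r}=X_r+iY_r$. The trace formula with $p=x^{j+1}y^k$ and $q=y$ reads
$$(j+1)\int x^jy^k\,dP_{T_{\phi_r}}=\sum_{\ell=0}^j\tr\big(X_r^{j-\ell}Y_r^kX_r^\ell\,[X_r,Y_r]\big),$$
and likewise for $T_\phi$. Since $\phi_r\to\phi$ boundedly almost everywhere, $X_r\to X$ and $Y_r\to Y$ strongly, with bounded norms. By Lemma \ref{poisson}, $[X_r,Y_r]\to[X,Y]$ in $\mathcal J_1$. Lemma \ref{sot} now shows that the moments of $P_{T_{\phi_r}}$ converge to those of $P_{T_\phi}$. All these measures are supported in the disc $\{|w|\le\|\phi\|_\infty\}$, so $dP_{T_\phi}=\frac1{2\pi i}m_\Phi\,dxdy$.
\end{proof}

The theorem applies, for example, when $\Re\phi$ is in the Besov space $B^1_{1,1}(\TT)$ and $\Im\phi$ is merely bounded. These operators are almost normal by Corollary 4.18 of \cite{Sugahara}, but this endpoint case is excluded from the explicit formula in Lemma 4.19 there.

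We turn to some consequences. The Witten index of an almost normal operator is $\ind_WT=\lim_{s\to\infty}\tr(e^{-sT^*T}-e^{-sTT^*})$, when the limit exists. Izumi \cite{Izumi} showed that every real number is the Witten index of a Toeplitz operator. The next corollary shows that non-integer values are exceptional among the translates of a given operator.

\begin{corollary}
Let $T_\phi$ be almost normal. Then its principal function is integer-valued almost everywhere, and
$$\ind_W(T_\phi-\lambda)=-m_\Phi(\lambda)\quad\text{for almost every }\lambda\in\CC .$$
For almost every $\lambda\notin\sigma_e(T_\phi)$, we also have $\ind(T_\phi-\lambda)=-m_\Phi(\lambda)$.
\end{corollary}

\begin{proof}
The first and last assertions follow from $g_{T_\phi}=m_\Phi$ and Theorem \ref{HHthm}. The second uses the known relation between the Witten index and the principal function (see the introduction of \cite{Izumi}), which we recall. Put $T=T_\phi-\lambda$. For $n\ge1$, the operator $(T^*T)^n-(TT^*)^n=[(T^*T)^{n-1}T^*,T]$ has trace norm at most $n\|T\|^{2n-2}\|C_\phi\|_1$. By the trace formula, its trace is $\frac n\pi\int|w-\lambda|^{2n-2}m_\Phi(w)\,dxdy$. Summing the exponential series, we get
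$$\tr(e^{-sT^*T}-e^{-sTT^*})=-\frac s\pi\int e^{-s|w-\lambda|^2}m_\Phi(w)\,dxdy .$$
This tends to $-m_\Phi(\lambda)$ at every Lebesgue point of $m_\Phi$.
\end{proof}

Proposition \ref{cover} also gives a necessary condition for almost normality.

\begin{corollary}
If $T_\phi$ is almost normal, there is a Borel set of area zero which contains $\phi(\zeta)$ for almost every $\zeta\in\TT$.
\end{corollary}

\begin{proof}
Intersect a sequence of sets $\Omega$ from Proposition \ref{cover} whose areas tend to zero.
\end{proof}

Finally, convergence in total variation is not special to Poisson means.

\begin{corollary}
Let $T_\phi$ and $T_{\phi^{(j)}}$, $j\ge1$, be almost normal. If $\phi^{(j)}\to\phi$ weak-$*$ in $L^\infty(\TT)$ and $\|C_{\phi^{(j)}}-C_\phi\|_1\to0$, then $\|P_{T_{\phi^{(j)}}}-P_{T_\phi}\|\to0$.
\end{corollary}

\begin{proof}
Let $\delta>0$. Apply Proposition \ref{cover} to all the symbols, with one finite matrix $C_0$ close to $C_\phi$. We obtain $0<r<1$ such that $\Phi(\Ann_r)$ and $\Phi^{(j)}(\Ann_r)$ have area less than $\delta$ for all large $j$. For this $r$, $(\phi^{(j)})_r\to\phi_r$ uniformly. So for large $j$ the winding numbers of these two curves agree outside a fixed neighbourhood of $\phi_r(\TT)$ of area less than $\delta$. By \eqref{eq:agree}, $\Area\{m_{\Phi^{(j)}}\ne m_\Phi\}<3\delta$ for large $j$. Thus this area tends to zero, and \eqref{eq:tailm} and \eqref{eq:split} give
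$$\limsup_{j\to\infty}\|m_{\Phi^{(j)}}-m_\Phi\|_{L^1}\le2\pi\varepsilon_n(C_\phi)$$
for every $n$. Let $n\to\infty$ and use Theorem \ref{main} (3).
\end{proof}

\subsection{Sharpness}

We show that the almost everywhere finiteness of $N_\Phi$ in Theorem \ref{main} cannot be improved to any kind of integrability. Consider the symbols
\begin{equation}\label{eq:example}
\phi(\zeta)=\Re\zeta+iv(\zeta),\qquad v\in L^\infty(\TT)\text{ real},
\end{equation}
for which $\Phi(z)=\Re z+iV(z)$. Since $S^*T_vS=T_v$, the operator $[T_v,S]=(1-SS^*)T_vS$ has rank at most one. Hence $C_\phi=i[S+S^*,T_v]$ has rank at most two.

\begin{proposition}\label{sharp}
Let $\omega:\{0,1,2,\dots\}\to[0,\infty)$ be nondecreasing and unbounded, with $\omega(0)=0$, and let $v_0\in L^\infty(\TT)$ be real. For all $h$ in a dense $G_\delta$ subset of $C(\TT,\mathbb R)$, the symbol \eqref{eq:example} with $v=v_0+h$ satisfies
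$$\int_\CC\omega(N_\Phi)\,dxdy=\infty .$$
In particular, almost normality does not imply $\int_\DD|J(\Phi)|\,dxdy<\infty$.
\end{proposition}

For $k\ge1$, let $U_k(v)$ be the set of points $x+it$ for which there are $y_0<\dots<y_k$, with $x+iy_\ell\in\DD$, such that the numbers $V(x+iy_\ell)-t$ are nonzero and alternate in sign. This set is open, and $N_\Phi\ge k$ on it by the intermediate value theorem. Put $\Lambda_k(v)=\Area(U_k(v))$. By Fatou's lemma,
\begin{equation}\label{eq:lsc}
\Lambda_k(v)\le\liminf_{j\to\infty}\Lambda_k(v_j)\quad\text{whenever }V_j\to V\text{ pointwise on }\DD .
\end{equation}

\begin{lemma}\label{walk}
For every real $v\in L^\infty(\TT)$, $\delta>0$ and $k\ge1$, there is $h\in C(\TT,\mathbb R)$ with $\|h\|_\infty\le\delta$ and $\Lambda_k(v+h)\ge\delta/20$.
\end{lemma}

\begin{proof}
We make the harmonic extension follow a random walk along vertical lines. Give $(-1,1)$ the probability measure $dx/2$, with expectation $\mathbb E$. Regard functions of $x$ as functions on $\TT$ through $x=\Re\zeta$. Let $\chi_j$ be the Rademacher function taking the values $\pm1$ alternately on $2^j$ equal subintervals of $(-1,1)$. Put $N=4k$ and $\eta=\delta/N$. Given $1\le j_1<j_2<\cdots$, define
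$$M_0=0,\qquad M_\ell=M_{\ell-1}+\mathbf 1_{\{|M_{\ell-1}|<N\}}\,\chi_{j_\ell}.$$
For every choice of the $j_\ell$, this is a simple random walk stopped at $\pm N$.

Let $a$ be an integer with $0\le a<N/2$. By the gambler's ruin formula, the walk reaches $a$ with probability $N/(N+a)\ge2/3$. From $a$ it reaches $a+1$ with probability $1-1/(N+a+1)$, and from $a+1$ it reaches $a$ with probability $1-1/(N-a)$. So it makes $k+1$ alternating visits to $a$ and $a+1$ with probability at least $\frac23(1-2/N)^k\ge\frac13$. Fix $n$, independent of the $j_\ell$, such that for each $a$ this happens by time $n$ with probability at least $1/4$.

Let $V_\ell$ be the harmonic extension of $v+\eta M_\ell$. Put $\zeta_x=x+i\sqrt{1-x^2}$ and $z_\ell(x)=x+is_\ell\sqrt{1-x^2}$, where $0<s_0<\dots<s_n<1$. With $\kappa=\eta/(80(n+1)^2)$, choose $s_0,j_1,s_1,\dots,j_n,s_n$ in this order so that
$$\mathbb E\,|V_\ell(z_\ell)-v(\zeta_x)-\eta M_\ell|<\kappa,\qquad
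\mathbb E\,|V_\ell(z_p)-V_{\ell-1}(z_p)|<\kappa\quad(p<\ell).$$
The first inequality holds for $s_\ell$ close to $1$, by Fatou's theorem on nontangential limits and bounded convergence. The second holds for $j_\ell$ large. Indeed, $\mathbf 1_{\{|M_{\ell-1}|<N\}}\chi_j\to0$ weak-$*$ in $L^\infty(\TT)$ as $j\to\infty$, so its harmonic extension tends to zero pointwise and boundedly. By telescoping,
$$\mathbb E\sum_{\ell=0}^n|V_n(z_\ell)-v(\zeta_x)-\eta M_\ell|\le(n+1)^2\kappa=\eta/80 .$$
Hence all the summands are less than $\eta/4$ outside an event of probability at most $1/20$.

For each $a$, there is therefore a set of $x$ of probability at least $1/5$, and so of length at least $2/5$, such that $x+it\in U_k(v+\eta M_n)$ whenever
$$|t-v(\zeta_x)-\eta(a+\tfrac12)|<\eta/4 .$$
These planar sets are disjoint for different $a$. Thus
$$\Lambda_k(v+\eta M_n)\ge\frac N2\cdot\frac25\cdot\frac\eta2=\frac\delta{10}.$$
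By \eqref{eq:lsc}, we can take for $h$ a Poisson mean of $\eta M_n$ with radius close to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $j\ge1$, let $\mathcal G_j$ be the set of $h\in C(\TT,\mathbb R)$ such that $\omega(k)\Lambda_k(v_0+h)>j$ for some $k$. It is open by \eqref{eq:lsc}. It is dense by Lemma \ref{walk}, since for any $\delta>0$ we can choose $k$ with $\omega(k)\delta/20>j$. By Baire's theorem, $\bigcap_j\mathcal G_j$ is a dense $G_\delta$ set. For $h$ in this set,
$$\int_\CC\omega(N_\Phi)\,dxdy\ge\sup_k\omega(k)\Lambda_k(v_0+h)=\infty .$$
The last assertion is the case $\omega(k)=k$.
\end{proof}

\begin{remark}
In these examples the whole Helton--Howe measure can lie on the essential spectrum. For the symbol \eqref{eq:example} we have $J(\Phi)=\partial_yV$. Counting sign changes along vertical chords gives, for almost every $x+it$ with $|x|<1$,
$$m_\Phi(x+it)=\tfrac12\Big(\sgn\big(v(\zeta_x)-t\big)-\sgn\big(v(\overline{\zeta_x})-t\big)\Big).$$
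Choose $v_0$ with $v_0(\bar\zeta)=-v_0(\zeta)$ whose essential range on every arc is $[-1,1]$. Take $h$ from Proposition \ref{sharp}, with $\omega(k)=k$ and $\|h\|_\infty\le1$. The essential range of $\phi$ is then
$$\{\Re\zeta+i(h(\zeta)+t):\zeta\in\TT,\ -1\le t\le1\}.$$
It is contained in $\sigma_e(T_\phi)$ by the Hartman--Wintner theorem (see \cite{BoS}). Its vertical sections are intervals, so $m_\Phi$ vanishes almost everywhere outside it. Also $m_\Phi\ne0$, for otherwise $2v_0(\zeta)=h(\bar\zeta)-h(\zeta)$ almost everywhere, and the right side is continuous. Thus $P_{T_\phi}$ is a nonzero measure which is determined neither by the Fredholm index nor by the integrable case of \eqref{eq:intro}.
\end{remark}

\end{document}
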